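\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\cov{\mathsf{cov}}

\title{\bf Countable partitions of groups\\ with small difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering number $\cov(A)$ of a non-empty subset $A$ of a group $G$ is the
least number of left translates of $A$ needed to cover $G$. It is well known that
every finite partition of $G$ has a cell $A$ for which $\cov(AA^{-1})$ is finite.
Protasov and Slobodianiuk conjectured that countable partitions can always
reach the opposite extreme: every infinite group $G$ should split into countably
many cells $A$ with $\cov(AA^{-1})=|G|$. They verified this for groups of regular
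cardinality and for several other classes, including the abelian groups. In this
note we prove the conjecture for all infinite groups, in ZFC, and with symmetric
cells. The proof rests on a structure theorem for arbitrary groups: there are
equivariant retractions of $G$ onto all the subgroups cut out by elementary
submodels, under which each element of $G$ has only finitely many images in total.
\end{abstract}

\section{Introduction}

For a non-empty subset $A$ of a group $G$, the covering number
\[
\cov(A):=\min\{|K| : K\subseteq G,\ G=KA\}
\]
extends the notion of the index of a subgroup, and its behaviour under partitions
is a recurring theme in the combinatorics of groups. When $G$ is divided into
$n$ cells, one of the cells $A$ has $\cov(AA^{-1})$ bounded by a finite number
depending only on $n$; the history of this fact is told in the survey \cite{bps}.
J.~Erde \cite[Question F]{erde} asked whether some cell must still have
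$\cov(AA^{-1})$ finite when the number of cells is only assumed to be less than
$|G|$. I.~Protasov and S.~Slobodianiuk \cite{ps} showed that it need not, and
conjectured that every infinite group has a partition
$G=\bigcup_{n\in\omega}A_n$ such that
\[
\cov(A_nA_n^{-1})=|G|\qquad\text{for all } n\in\omega .
\]
The same question is Problem~10.1 in \cite{bps}, and it is discussed again in
\cite{pssurvey}.

Two kinds of partial results were obtained in \cite{ps}. First, every infinite
group has a countable partition with $\cov(A_nA_n^{-1})\ge\mathrm{cf}\,|G|$ for
all $n$, which proves the conjecture when $|G|$ is regular. Second, the conjecture
holds when $G$ embeds in a direct sum of groups whose cardinalities are bounded
below $|G|$. This covers abelian groups, and hence all groups with an abelian
quotient of cardinality $|G|$. The case $\mathrm{cf}\,|G|=\aleph_0$ is immediate,
so the problem concerns general groups whose cardinality is singular and of
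uncountable cofinality. For these neither method applies. The first relies on
a chain of subgroups of $G$ in which every set of cardinality less than $|G|$ is
bounded, and the second relies on counting non-trivial coordinates.

Our main result, Theorem~\ref{th:main}, establishes the conjecture for every
infinite group. The cells that we construct are moreover symmetric, so that one
partition serves for $AA^{-1}$ and $A^{-1}A$, and for left and right translates.
As a corollary, each cell has $|G|$ pairwise disjoint translates, and these can be
chosen to miss any prescribed collection of fewer than $|G|$ of its translates.

The following conventions are in force throughout. We work in ZFC, and refer to
\cite{jech} for ordinal arithmetic, for closed unbounded (club) and stationary
sets, and for elementary submodels. The identity of a group is $e$, and a set $A$
is \emph{symmetric} if $A=A^{-1}$. Until we reach Theorem~\ref{th:main}, $G$ is a
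fixed group of uncountable cardinality $\kappa$. We fix a regular cardinal
$\theta>\kappa$ so large that $G$, with its multiplication, belongs to the set
$H(\theta)$ of sets hereditarily of cardinality less than $\theta$. We also fix a
well-ordering $\lhd$ of $H(\theta)$.

\begin{definition}
{\rm A \emph{model} is an elementary submodel, of any cardinality, of the structure
$(H(\theta),\in,\lhd,G)$, in which the group $G$ is a distinguished constant.}
\end{definition}

A model $N$ contains every element of $H(\theta)$ that is definable in this
structure from parameters in $N$. In particular, $G\cap N$ is a subgroup of $G$.
A finite or countable set which is an element of $N$ is also a subset of $N$.
Since $\lhd$ provides definable Skolem functions, intersections of models and
directed unions of models are again models.

To see what we need, suppose that $G$ is a direct sum of countable groups. Then
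$G$ projects onto each of its partial sums, and although there are many such
projections, a given element has only finitely many images under them. It turns
out that this much is true in every group, provided that partial sums are replaced
by the subgroups $G\cap N$, and homomorphisms by maps that commute with translations
on one side. We prove this in Section~2 and use it in Section~3 to construct the
partition.

\section{The retraction theorem}

We shall decompose group elements along a chain of subgroups by means of coset
representatives. This device is also used in \cite{ps}. Here we need representatives
of both left and right cosets, and we need them in every uncountable subgroup of $G$.

\begin{definition}\label{def:level}
{\rm Let $L$ be a subgroup of $G$ of uncountable cardinality $\lambda$. Take the
$\lhd$-least bijection from $\lambda$ onto $L$, and for $\beta<\lambda$ let
$L_\beta$ be the subgroup generated by the images of the ordinals less than
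$\beta$. The subgroups $L_\beta$ form a continuous non-decreasing chain with union
$L$, with $L_0=\{e\}$ and with $|L_\beta|<\lambda$.

The \emph{level} of $x\in L\setminus\{e\}$ is the ordinal $\beta$ for which
$x\in L_{\beta+1}\setminus L_\beta$, and the level of $e$ is $-1$. If $x$ has level
$\beta\ge0$, then $t(x)$ is the $\lhd$-least element of $xL_\beta$, and $s(x)$ is
the $\lhd$-least element of $L_\beta x$.}
\end{definition}

Both $t(x)^{-1}x$ and $xs(x)^{-1}$ have smaller level than $x$. The chain, the level
function and the maps $s$ and $t$ are definable from $L$.

\begin{theorem}\label{th:retraction}
There are finite sets $F(x)\subseteq G$, for $x\in G$, such that for every model $N$
there are retractions $\pi_N,\rho_N:G\longrightarrow G\cap N$ satisfying
\[
\pi_N(xu)=\pi_N(x)\,u,\qquad \rho_N(ux)=u\,\rho_N(x),\qquad
\pi_N(x),\,\rho_N(x)\in F(x)
\]
for all $x\in G$ and $u\in G\cap N$.
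\end{theorem}

\begin{proof}
By induction on $|L|$ we construct, for every subgroup $L$ of $G$, finite sets
$R_L(x)\subseteq L$ $(x\in L)$ with the following property:
\begin{itemize}
\item[$(*)$] If $N$ is a model with $L\in N$, and $C$ is a left coset of $L\cap N$
in $L$, then there is $c\in C$ such that $c^{-1}x\in R_L(x)$ for all $x\in C$.
\end{itemize}
If $L$ is finite or countable, then $L\in N$ implies $L\subseteq N$, and we may
take $R_L(x)=\{x\}$ and $c=e$.

Let $L$ be uncountable, and use the notation of Definition~\ref{def:level}. We define
$R_L(x)$ by recursion on the level of $x$. Put $R_L(e)=\{e\}$, and for $x$ of level
$\beta\ge0$ put
\begin{equation}\label{eq:R}
R_L(x):=R_{L_{\beta+1}}(x)\ \cup\ R_L\bigl(t(x)^{-1}x\bigr)\ \cup\
R_L\bigl(xs(x)^{-1}\bigr)\,s(x).
\end{equation}
These sets are finite.

Fix a model $N$ with $L\in N$ and write $U=L\cap N$. We verify $(*)$ for the left
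cosets $C$ of $U$ by induction on the least level $\beta$ of an element of $C$. Let
$C_0=C\cap L_{\beta+1}$. This is the set of elements of $C$ of level $\beta$, and it
is a left coset of $U\cap L_{\beta+1}$ in $L_{\beta+1}$. We first find $c\in C$ such
that
\begin{equation}\label{eq:base}
c^{-1}x\in R_L(x)
\end{equation}
for all $x\in C_0$. If $\beta=-1$, then $C_0=\{e\}$ and we take $c=e$. For
$\beta\ge0$ there are two cases.

Suppose that $U$ has an element of level $\beta$. Then $\beta\in N$, and so
$L_{\beta+1}\in N$. Property $(*)$ for the group $L_{\beta+1}$, which has smaller
cardinality than $L$, gives $c\in C_0$ such that $c^{-1}x\in R_{L_{\beta+1}}(x)$ for
all $x\in C_0$. Now (\ref{eq:base}) follows from (\ref{eq:R}).

Suppose that $U$ has no element of level $\beta$. Then
$U\cap L_{\beta+1}\subseteq L_\beta$, so $C_0$ lies in a single left coset of
$L_\beta$, and $t(x)$ has the same value $t$ for all $x\in C_0$. The left coset
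$t^{-1}C$ of $U$ has an element of level less than $\beta$. By the induction on
$\beta$ there is $c'\in t^{-1}C$ such that $(c')^{-1}y\in R_L(y)$ for all
$y\in t^{-1}C$. Put $c=tc'\in C$. For $x\in C_0$ we get
\[
c^{-1}x=(c')^{-1}(t^{-1}x)\in R_L(t^{-1}x)\subseteq R_L(x).
\]

Having chosen $c$, we show by induction on the level $\gamma$ of $x$ that
(\ref{eq:base}) holds for every $x\in C$. We may assume $\gamma>\beta$. Pick
$x_0\in C_0$. Since $x_0\in L_\gamma$, the element $u=x_0^{-1}x$ of $U$ has level
$\gamma$, and $L_\gamma u=L_\gamma x$. Hence $s(x)=s(u)$, and $s(u)\in U$ because it
is definable from $L$ and $u$. Thus $y=xs(x)^{-1}$ belongs to $C$ and has level less
than $\gamma$. It follows that
\[
c^{-1}x=(c^{-1}y)\,s(x)\in R_L(y)\,s(x)\subseteq R_L(x),
\]
which completes the proof of $(*)$.

Finally take $L=G$, which belongs to every model, and put
\[
F(x):=\{x\}\cup R_G(x)\cup R_G(x^{-1})^{-1}.
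\]
Given a model $N$, choose a point $c_C$ in each left coset $C$ of $G\cap N$: let
$c_C=e$ if $C=G\cap N$, and otherwise let $c_C$ be as in $(*)$. The maps defined by
$\pi_N(x)=c_C^{-1}x$ for $x\in C$, and by $\rho_N(x)=\pi_N(x^{-1})^{-1}$, have the
required properties.
\end{proof}

We fix such sets $F(x)$ and maps $\pi_N$, $\rho_N$. For $X\subseteq G$ we write
$F(X)=\bigcup_{x\in X}F(x)$.

\section{Partitions with $\cov(AA^{-1})=|G|$}

The models to which we apply Theorem~\ref{th:retraction} all come from one sequence.
Choose recursively countable models $M_\xi$, for $\xi<\kappa$, such that
\[
(M_\zeta)_{\zeta<\xi}\in M_\xi .
\]
This is a long $\omega_1$-approximation sequence in the sense of Milovich
\cite{milovich}, a notion that goes back to a construction of Davies \cite{davies}.
Part (i) of Lemma~\ref{lemma:blocks} below is a variant of the basic directedness
property of such sequences.

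The model $M_\xi$ contains $\xi$, the length of the displayed sequence. If
$\zeta\le\xi$ and $\zeta\in M_\xi$, then $M_\zeta\subseteq M_\xi$. Let
$\xi\mapsto g_\xi$ be the $\lhd$-least bijection from $\kappa$ onto $G$. A model
contains $g_\xi$ if and only if it contains $\xi$. Hence every $x\in G$ has a
\emph{rank}
\[
r(x):=\min\{\xi<\kappa: x\in M_\xi\}.
\]
For $\delta<\kappa$ and $\alpha\le\kappa$ we put
\[
M(\delta,\alpha):=\bigcup_{\gamma<\alpha}M_{\delta+\gamma}.
\]

Write an ordinal $\xi$ in Cantor normal form as
$\omega^{\eta_1}+\dots+\omega^{\eta_p}$, where $\eta_1\ge\dots\ge\eta_p$. A
\emph{splitting} of $\xi$ is a pair $(\delta,\gamma)$ in which $\delta$ is the sum of
the first $i$ terms and $\gamma$ is the sum of the remaining ones, for some
$0\le i\le p$. Each ordinal has finitely many splittings. An uncountable cardinal
$\mu$ satisfies $\omega^\mu=\mu$. Therefore, if $\delta$ is a \emph{multiple} of
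$\mu$, that is $\delta=\mu\cdot\eta$ for some $\eta\ge0$, and if $\gamma<\mu$, then
$(\delta,\gamma)$ is a splitting of $\delta+\gamma$. For $x\in G$ we denote by
$\delta_\mu(x)$ the multiple of $\mu$ such that
\[
\delta_\mu(x)\le r(x)<\delta_\mu(x)+\mu .
\]

Let $\Gamma$ be G\"odel's pairing function on the ordinals. It is definable and
injective, and $\Gamma(\gamma_1,\gamma_2)\ge\max\{\gamma_1,\gamma_2\}$. Call an
infinite ordinal $\alpha$ \emph{closed} if $\Gamma(\gamma_1,\gamma_2)<\alpha$
whenever $\gamma_1,\gamma_2<\alpha$. Infinite cardinals and suprema of closed
ordinals are closed, and the closed ordinals below an uncountable regular cardinal
form a club in it. We write $\alpha^*$ for the least closed ordinal greater than
$\alpha$. For infinite $\gamma$ we write $\gamma^-$ for the greatest closed ordinal
not exceeding $\gamma$.

Let ${\cal R}=\{\kappa\}$ if $\kappa$ is regular, and let ${\cal R}$ be the set of
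uncountable successor cardinals below $\kappa$ if $\kappa$ is singular. Every
stationary subset of an uncountable regular cardinal can be partitioned into
$\aleph_0$ stationary sets \cite[Ch.~8]{jech}. Applying this to $\kappa$ in the first
case, and to each of the disjoint intervals $[\nu,\nu^+)$ in the second, we obtain a
function $\chi:\kappa\longrightarrow\omega$ such that
\begin{equation}\label{eq:chi}
\{\alpha<\mu:\chi(\alpha)=j\}\text{ is stationary in }\mu
\qquad(\mu\in{\cal R},\ j\in\omega).
\end{equation}
To each $x\in G$ we attach the finite set of labels
\[
\Lambda(x):=\{\chi(\gamma^-):(\delta,\gamma)\text{ is a splitting of } r(x)
\text{ and }\gamma\ge\omega\}.
\]
The idea of labelling ordinals by integers, and then using an ordinal whose label
does not occur in a given cell, comes from the proof of \cite[Theorem~1]{ps}.

Two lemmas precede the main theorem. The first collects what we need to know about
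the sets $M(\delta,\alpha)$.

\begin{lemma}\label{lemma:blocks}
Let $\mu\in{\cal R}$ and let $\delta<\kappa$ be a multiple of $\mu$.
\begin{itemize}
\item[{\rm (i)}] If $\alpha\le\mu$ is closed, then $M(\delta,\alpha)$ is a model, and
it contains $g_\gamma$ for every $\gamma<\alpha$.
\item[{\rm (ii)}] The set of closed $\alpha<\mu$ such that
$g_\alpha\notin M(\delta,\alpha)$ contains a club in $\mu$.
\item[{\rm (iii)}] Let $\alpha<\mu$ be closed and let $x\in G\cap M(\delta,\alpha^*)$.
If $r(x)\ge\delta$ and $\chi(\alpha)\notin\Lambda(x)$, then $x\in M(\delta,\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma<\mu$. The model $M_{\delta+\gamma}$ contains $\delta+\gamma$, hence
the finite set of its splittings, and hence both $\delta$ and $\gamma$. In particular
it contains $g_\gamma$. Given $\gamma_1,\gamma_2<\alpha$, apply this to
$\gamma=\Gamma(\gamma_1,\gamma_2)<\alpha$. We find that $M_{\delta+\gamma}$ contains
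the ordinals $\delta+\gamma_1$ and $\delta+\gamma_2$, neither of which exceeds
$\delta+\gamma$. Therefore it includes $M_{\delta+\gamma_1}$ and
$M_{\delta+\gamma_2}$. So $M(\delta,\alpha)$ is a directed union of models.

(ii) Each set $M_{\delta+\gamma}\cap\mu$ is countable, and so it is bounded in $\mu$.
Consequently the closed ordinals $\alpha<\mu$ such that
$M_{\delta+\gamma}\cap\mu\subseteq\alpha$ for all $\gamma<\alpha$ form a club. For
such $\alpha$ the model $M(\delta,\alpha)$ does not contain $\alpha$, and so it does
not contain $g_\alpha$.

(iii) We have $r(x)=\delta+\gamma$ for some $\gamma<\alpha^*<\mu$, and
$(\delta,\gamma)$ is a splitting of $r(x)$. If $\gamma\ge\alpha$, then
$\gamma^-=\alpha$ and $\chi(\alpha)\in\Lambda(x)$, contrary to the assumption. Thus
$\gamma<\alpha$, and $x\in M_{\delta+\gamma}\subseteq M(\delta,\alpha)$.
\end{proof}

Given $\mu\in{\cal R}$ and $k\in G$, we say that an ordinal $\alpha$ is
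\emph{$\mu$-generic over $k$} if $\alpha<\mu$, $\alpha$ is closed, and
\[
k\in M(\delta_\mu(k),\alpha),\qquad g_\alpha\notin M(\delta_\mu(k),\alpha).
\]
The first of these two relations holds for all sufficiently large $\alpha<\mu$. By
Lemma~\ref{lemma:blocks}(ii), the set of ordinals that are $\mu$-generic over $k$
therefore contains a club in $\mu$.

Next we define the finite data that will determine the cell of an element. For
$b\in G$ let $E(b)=\{b'\in F(b):r(b')<r(b)\}$. By recursion on $r(b)$ define a natural
number $d(b)$ and a finite set $\Lambda^*(b)\subseteq\omega$ by
\[
d(b):=\max\bigl(\{0\}\cup\{d(b')+1:b'\in E(b)\}\bigr),\qquad
\Lambda^*(b):=\Lambda(b)\cup\bigcup_{b'\in E(b)}\Lambda^*(b').
\]
For $a\in G$ define natural numbers $w_m(a)$, $m\in\omega$, by
\[
w_0(a):=|F(a)|,\qquad
w_{m+1}(a):=|F(a)|+\max\{w_m(a'):a'\in F(F(a))\}.
\]
The second lemma shows that if $a$ is obtained from $b$ by multiplying by a product
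of generic elements, then these data bound the number of factors.

\begin{lemma}\label{lemma:length}
Let $m,j\in\omega$ and $n\ge1$. Let $\mu_1,\dots,\mu_n\in{\cal R}$, let
$\alpha_1>\dots>\alpha_n$ be ordinals less than $\kappa$, and write
$x_i=g_{\alpha_i}$. Let $K_1\subseteq\dots\subseteq K_n$ be subgroups of $G$ such
that
\begin{itemize}
\item[{\rm (a)}] $F(K_i)\subseteq K_i$ for $i\le n$, and $x_i\in K_{i+1}$ for $i<n$;
\item[{\rm (b)}] for each $i\le n$, $\chi(\alpha_i)=j$ and $\alpha_i$ is
$\mu_i$-generic over every element of $K_i$.
\end{itemize}
Suppose that $a=kx_1\cdots x_nb$, where $k\in K_1$, and where $b\in G$ satisfies
$d(b)\le m$ and $j\notin\Lambda^*(b)$. Then $n\le w_m(a)$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all choices of the remaining data at once. For $i\le n$
put
\[
\delta_i=\delta_{\mu_i}(b),\qquad P_i=M(\delta_i,\alpha_i),\qquad
N_i=M(\delta_i,\mu_i)\cap P_1\cap\dots\cap P_{i-1}.
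\]
By Lemma~\ref{lemma:blocks}(i), $P_i$ and $N_i$ are models, $P_i$ contains
$x_{i+1},\dots,x_n$, and $N_i$ contains $x_i,\dots,x_n$. Put
\[
a_i=\pi_{N_i}(a),\qquad k_i=\pi_{N_i}(kx_1\cdots x_{i-1}),\qquad
\varepsilon_i=\delta_{\mu_i}(k_i),\qquad Q_i=M(\varepsilon_i,\alpha_i^*).
\]
Then $a_i\in F(a)$. By (a) we have $k_i\in K_i$, so $\alpha_i$ is $\mu_i$-generic
over $k_i$. Hence the model $Q_i$ contains $k_i$, and it also contains
$x_i,\dots,x_n$. Since $k_i\in M(\delta_i,\mu_i)$, we have $r(k_i)<\delta_i+\mu_i$,
and therefore
\begin{equation}\label{eq:order}
\varepsilon_i\le\delta_i\le r(b).
\end{equation}
Note also that $b\in M(\delta_i,\mu_i)$. If $b\in P_l$ for all $l<i$, then $N_i$
contains $x_i\cdots x_nb$, and Theorem~\ref{th:retraction} gives
\begin{equation}\label{eq:ai}
a_i=k_i\,x_i\cdots x_n\,b .
\end{equation}

Let $q$ be the least $i\le n$ with $b\notin Q_i$, and let $q=n+1$ if there is no such
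$i$. We claim that
\begin{equation}\label{eq:claim}
b\in P_i\quad\text{and}\quad a_i\notin P_i\qquad\text{for all } i<q.
\end{equation}
Indeed, let $i<q$. From $b\in Q_i$ we get $r(b)<\varepsilon_i+\mu_i$, which together
with (\ref{eq:order}) yields $\varepsilon_i=\delta_i$. As
$\chi(\alpha_i)=j\notin\Lambda(b)$, Lemma~\ref{lemma:blocks}(iii) shows that
$b\in P_i$. This holds for every $i<q$, so (\ref{eq:ai}) is valid for all
$i\le\min\{q,n\}$. Moreover, for $i<q$ we have $P_i=M(\varepsilon_i,\alpha_i)$, so by
genericity $k_i\in P_i$ and $x_i\notin P_i$. Thus exactly one factor on the right of
(\ref{eq:ai}) lies outside the subgroup $G\cap P_i$. Hence $a_i\notin P_i$, and
(\ref{eq:claim}) is proved.

If $i<l<q$, then $a_l\in N_l\subseteq P_i$, and so $a_l\ne a_i$ by (\ref{eq:claim}).
Thus $a_1,\dots,a_{q-1}$ are distinct elements of $F(a)$, and
\begin{equation}\label{eq:count}
q-1\le|F(a)|.
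\end{equation}
If $q=n+1$, this gives $n\le|F(a)|\le w_m(a)$, as required.

Assume now that $q\le n$, and put $a'=\rho_{Q_q}(a_q)$ and $b'=\rho_{Q_q}(b)$. Then
$a'\in F(F(a))$ and $b'\in F(b)$. Since $k_qx_q\cdots x_n\in Q_q$, equation
(\ref{eq:ai}) and Theorem~\ref{th:retraction} give
\begin{equation}\label{eq:next}
a'=k_q\,x_q\cdots x_n\,b'.
\end{equation}
We have $r(b)\ge\varepsilon_q$ by (\ref{eq:order}), and $b\notin Q_q$, so
$r(b)\ge\varepsilon_q+\alpha_q^*$. On the other hand $b'\in Q_q$, so
$r(b')<\varepsilon_q+\alpha_q^*$. Therefore $b'\in E(b)$. It follows that
$d(b')<d(b)\le m$ and $j\notin\Lambda^*(b')$. In particular, this case does not occur
when $m=0$. For $m\ge1$ the induction hypothesis applies to (\ref{eq:next}) and the
data indexed by $q,\dots,n$, and gives $n-q+1\le w_{m-1}(a')$. Adding
(\ref{eq:count}), we obtain
\[
n\le|F(a)|+w_{m-1}(a')\le w_m(a).\qedhere
\]
\end{proof}

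We can now prove the conjecture of \cite{ps}.

\begin{theorem}\label{th:main}
Every infinite group $G$ can be partitioned into countably many non-empty symmetric
sets $A$, each of which satisfies $\cov(AA^{-1})=|G|$.
\end{theorem}

\begin{proof}
If $G$ is countable, the sets $\{x,x^{-1}\}$ form such a partition. Let
$|G|=\kappa>\aleph_0$. In each of the two cases below we define a function from $G$
to a countable set which has the same value at $x$ and at $x^{-1}$. The cells are its
non-empty fibres. Given a cell $A$ and a set $K\subseteq G$ with $|K|<\kappa$, we
must find an element of $G$ outside $KAA^{-1}$.

\smallskip
\emph{Case 1: $\kappa$ is singular.} Assign to $x\in G$ the triple $(m,j,n)$, where
\begin{align*}
m&=\max\{d(x),\,d(x^{-1})\},\\
j&=\min\bigl(\omega\setminus(\Lambda^*(x)\cup\Lambda^*(x^{-1}))\bigr),\\
n&=1+\max\{w_m(x),\,w_m(x^{-1})\}.
\end{align*}
Let $A$ be the cell with triple $(m,j,n)$, and let $|K|<\kappa$. Put
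$\nu=|K|+\aleph_0$, and define cardinals $\mu_1>\dots>\mu_n>\mu_{n+1}$ by
$\mu_{n+1}=\nu$ and $\mu_i=\mu_{i+1}^+$. As $\kappa$ is a limit cardinal greater than
$\nu$, we have $\mu_1,\dots,\mu_n\in{\cal R}$.

Call a subgroup $L$ of $G$ \emph{$F$-closed} if $F(L)\subseteq L$. The sets $F(x)$ are
finite, so every subset of $G$ of cardinality at most $\nu$ lies in an $F$-closed
subgroup of cardinality at most $\nu$. Let $K_1$ be such a subgroup containing $K$.

Suppose that $i\le n$ and that $K_i$ has been chosen, with $|K_i|\le\nu<\mu_i$. The
intersection of $\nu$ clubs in $\mu_i$ is a club. So by (\ref{eq:chi}) there is an
ordinal $\alpha_i$, with $\mu_{i+1}\le\alpha_i<\mu_i$ and $\chi(\alpha_i)=j$, which
is $\mu_i$-generic over every element of $K_i$. Put $x_i=g_{\alpha_i}$, and let
$K_{i+1}$ be an $F$-closed subgroup of cardinality at most $\nu$ containing
$K_i\cup\{x_i\}$.

We have $\alpha_1>\dots>\alpha_n$, and conditions (a) and (b) of
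Lemma~\ref{lemma:length} hold. Suppose that $x_1\cdots x_n=hab^{-1}$ with $h\in K$
and $a,b\in A$. Then $a=h^{-1}x_1\cdots x_nb$, where $h^{-1}\in K_1$, $d(b)\le m$ and
$j\notin\Lambda^*(b)$. The lemma gives $n\le w_m(a)$. But $w_m(a)<n$, because
$a\in A$. Hence $x_1\cdots x_n\notin KAA^{-1}$.

\smallskip
\emph{Case 2: $\kappa$ is regular.} Apart from the symmetry of the cells this is
\cite[Theorem~1]{ps}, and the argument given there takes the following form in our
notation. Assign to $x\in G$ the least $j\in\omega$ that belongs to none of the sets
$\Lambda(y)$ with $y\in F(x)\cup F(x^{-1})$. Let $A$ be the cell of $j$, and let
$|K|<\kappa$. Note that $\delta_\kappa(x)=0$ for all $x\in G$. By (\ref{eq:chi})
there is $\alpha$ with $\chi(\alpha)=j$ which is $\kappa$-generic over $e$ and over
every element of $K$. Thus $K\subseteq M(0,\alpha)$ and $g_\alpha\notin M(0,\alpha)$.

Suppose that $g_\alpha=hab^{-1}$ with $h\in K$ and $a,b\in A$. The model
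$Q=M(0,\alpha^*)$ contains $h^{-1}g_\alpha$, so
$\rho_Q(a)=h^{-1}g_\alpha\,\rho_Q(b)$. By Lemma~\ref{lemma:blocks}(iii), both
$\rho_Q(a)$ and $\rho_Q(b)$ lie in $M(0,\alpha)$. Then $g_\alpha\in M(0,\alpha)$, a
contradiction. Hence $g_\alpha\notin KAA^{-1}$.
\end{proof}

Since the cells are symmetric, the sets $AA^{-1}$, $A^{-1}A$ and $AA$ coincide.
Taking inverses shows that fewer than $|G|$ right translates of this set cannot cover
$G$ either. The theorem also has the following consequence for packings.

\begin{corollary}
Every infinite group $G$ has a countable partition with the following property. For
each cell $A$ and each $K\subseteq G$ with $|K|<|G|$, there is $X\subseteq G$ with
$|X|=|G|$ such that the sets $xA$, $x\in X$, are disjoint from one another and from
$KA$.
\end{corollary}

\begin{proof}
Take the partition from Theorem~\ref{th:main}. For $\xi<|G|$ choose recursively
\[
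y_\xi\in G\setminus\bigl(K\cup\{y_\zeta:\zeta<\xi\}\bigr)AA^{-1},
\]
and let $X=\{y_\xi:\xi<|G|\}$.
\end{proof}

Theorem~\ref{th:main} raises the general lower bound $\mathrm{cf}\,|G|$ of \cite{ps}
to the largest possible value. The number of cells is optimal too, by the result on
finite partitions recalled in the introduction.

For subgroups of direct sums, the partition in \cite{ps} is given by a subadditive
function, the size of the support, which also controls longer products of a cell.
Nothing of this kind can be expected for all groups. Assuming the continuum
hypothesis, Shelah \cite{shelah} constructed a group $G$ of cardinality $\aleph_1$
and a natural number $p$ such that, for every uncountable $A\subseteq G$, each
element of $G$ is a product of at most $p$ elements of $A$. Every countable partition
of this group has an uncountable cell.

We do not know whether $AA^{-1}$ can be replaced by $AA^{-1}A$ in
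Theorem~\ref{th:main}, or whether the partition can always be chosen so that the
conclusion holds for all finite unions of cells.

\end{document}
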